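\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Dist}{\mathrm{Dist}}
\newcommand{\Pre}{\mathrm{Pre}}
\newcommand{\gap}{\mathrm{gap}}
\newcommand{\sym}{\mathrm{sym}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\usim}{\sqsubseteq}
\newcommand{\ubis}{\cong}
\newcommand{\comp}{\mathbin{\triangleleft}}
\newcommand{\tr}{^{\mathsf T}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}

\title{Game Metrics under Composition:\\
Full Abstraction and Polynomial-Time Algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent The simulation and bisimulation metrics for concurrent stochastic
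games bound the difference in value of quantitative $\mu$-calculus formulas.
We show that this bound is lost when a game is used as a component: states at
distance $0$ can be told apart by an environment with three states. We then
determine exactly how far apart environments can drive two states. The answer
is a new pair of metrics, the \emph{uniform} metrics, defined by stochastic
matrices that translate the moves of player~1 forward and those of player~2
backward. They are the least compositional metrics above the game metrics, and
they agree with the game metrics on turn-based games and MDPs. The uniform
simulation kernel is also the contextual preorder for reachability
probabilities.

This characterization replaces the quantification over all environments by
linear programs. On arbitrary concurrent games, both kernels can be computed in
polynomial time, the discounted distances can be approximated in polynomial
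time, and the threshold problem for the undiscounted distances is in
$\exists\R\cap\forall\R$. Finally, every concurrent game has a unique smallest
equivalent game. It has the fewest states and the fewest moves at each state,
and it can be computed in polynomial time.
\end{abstract}

\section{Introduction}

Simulation and bisimulation owe their role in verification to two properties:
they preserve specifications, and they are preserved by composition. Together,
these allow a component to be replaced by a simpler one without inspecting the
rest of the system. Behavioral metrics make both properties quantitative
\cite{DGJP04,vBW01}. For instance, if two Markov chains with boolean
observations are at bisimulation distance $0.1$, then exchanging them in a
synchronous product changes the probability of reaching an observable target
by at most $0.1$.

For two-player stochastic games, de Alfaro, Majumdar, Raman and Stoelinga
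\cite{dAMRS08} defined metrics that equal the largest difference in value of a
quantitative $\mu$-calculus formula. Chatterjee, de Alfaro, Majumdar and Raman
\cite{CdAMR10} proved that these \emph{game metrics} also bound discounted and
long-run average values. They proposed them as the canonical metrics for games,
with uses in refinement, state space reduction and security. Their algorithms
fall into two groups.
\begin{itemize}
\item \emph{Turn-based games and Markov decision processes (MDPs).} One step of
the metric is given by linear programs (LPs), and the kernels, that is, the
pairs of states at distance $0$, are computable in polynomial time. For MDPs, Fu
\cite{Fu12} later placed the threshold problem in NP $\cap$ coNP.
\item \emph{Concurrent games.} The algorithms go through the theory of the
reals and take exponential time. The authors ask for a polynomial algorithm for
the kernels and a PSPACE algorithm for the threshold problem.
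\end{itemize}

\head{Failure of compositionality.}
On concurrent games, the game metrics lack the second of the two properties
above. Suppose that both players vote for one of two outcomes, and that a fair
coin decides whose vote counts. This state is at distance $0$ from a plain coin
toss, because the players always vote for opposite outcomes. Now run it next to
a system in which player~1 has to guess the outcome. He succeeds with
probability $3/4$ in the vote, and with probability $1/2$ in the coin toss
(Example~\ref{ex:vote}). Hence game bisimilarity does not justify the
replacement of a component.

The quantity that does justify it is the \emph{contextual distance}: the
supremum of the game distance over all environments in which the component may
be placed. An environment is an arbitrary finite concurrent game that runs
alongside the component and may pause it. We show that this supremum has a
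simple local description, and that the description leads to efficient
algorithms.

\head{Main results.}
A \emph{translation} from a state $s$ to a state $t$ is a pair of maps. The map
$P$ sends each move of player~1 at $s$ to a mixed move at $t$, and the map $Q$
sends each move of player~2 at $t$ to a mixed move at $s$. The \emph{uniform}
metrics measure how well the best translation makes the successor distribution
of $s$ under $(a,Qb)$ match that of $t$ under $(Pa,b)$, for all $a$ and $b$ at
once. We prove the following.
\begin{enumerate}
\item \emph{Full abstraction.} The uniform simulation and bisimulation
distances are equal to the contextual distances (Theorem~\ref{thm:full}). They
are therefore the least compositional metrics above the game metrics. On
turn-based games and MDPs they coincide with the game metrics.

\item \emph{Independence of the choice of contexts.} For the kernels, one
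synchronous environment suffices, in which the players merely announce messages.
The simulation kernel is also obtained if only reachability probabilities are
compared (Theorem~\ref{thm:kernels}), and it preserves the values of all bounded
Borel payoffs of the observations (Theorem~\ref{thm:borel}).

\item \emph{Algorithms for concurrent games.} Both kernels are computable in
polynomial time (Theorem~\ref{thm:poly}). The discounted distances can be
approximated in polynomial time, with the discount factor and the error given in
binary. The undiscounted threshold problem is in
$\exists\R\cap\forall\R\subseteq\mathrm{PSPACE}$ (Theorem~\ref{thm:metric}).

\item \emph{Minimal games.} Among all games that can replace a given game in
every environment, there is one with the fewest states and, at each state, the
fewest moves for each player. It is unique up to isomorphism and is computable
in polynomial time (Theorem~\ref{thm:min}).
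\end{enumerate}
Thus the two questions of \cite{CdAMR10} quoted above have positive answers for
the compositional closure of the game metrics. We do not determine the
complexity of the game metrics themselves.

Alternating simulation \cite{AHKV98} has a probabilistic version, which appears
as the a posteriori relation of \cite{dAMRS08} and in the work of Zhang and Pang
\cite{ZP10}, who also report a polynomial algorithm \cite{ZP12}. In that relation
the reply of player~2 may depend on the mixed move of player~1.
Example~\ref{ex:vote} shows that it is not preserved by composition either. For
systems with one player, the coarsest precongruence contained in trace
distribution inclusion was characterized by Lynch, Segala and Vaandrager
\cite{LSV07}.

Several of our ideas come from other fields. P\k{e}ski \cite{Pes08}, extending
Blackwell \cite{Bla53}, compared information structures in one-shot zero-sum
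games by a pair of garblings, one for each player. Gensbittel, P\k{e}ski and
Renault \cite{GPR22} obtained a corresponding distance by a minimax argument.
Translations and Lemma~\ref{lem:dual} are analogues of these results. There,
however, nature draws the signals that are garbled. Here the players choose
their own moves, so the environment has to induce a prescribed correlated
distribution on them, using bounded payoffs, inside a recursive definition.
Exact translations are randomized morphisms of Chu spaces \cite{LS91}. Our
minimal games are modeled on cores of graphs \cite{HN92} and on the reduction of
LPs by fractional automorphisms \cite{GKMS14}. Minimal quotients for one player
are studied in \cite{EHSTZ13}, and reductions of concurrent games that exploit
symmetric players in \cite{Eva26}.

\section{Definitions}

\noindent{\bf Game structures.}
We use the model of \cite{CdAMR10}, with the range of values normalized to
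$[0,1]$. A \emph{valuation} on a finite set $S$ is a map $S\to[0,1]$, and
$\Dist(S)$ is the set of probability distributions on $S$. We write $\sqcup$ for
the maximum. A \emph{game structure} $G$ has
\begin{itemize}
\item a finite set $S$ of states, and finitely many \emph{observation
variables}, each of which denotes a valuation on $S$;
\item a finite set $\mathcal M$ of moves, and nonempty sets
$\Gamma_1(s),\Gamma_2(s)\subseteq\mathcal M$ for each state $s$;
\item a distribution $\delta(s,a,b)\in\Dist(S)$ for all $s\in S$,
$a\in\Gamma_1(s)$ and $b\in\Gamma_2(s)$.
\end{itemize}
Let $p(s,t)$ be the largest absolute difference of an observation variable at
$s$ and $t$, and write $s\equiv t$ if $p(s,t)=0$. The structure is an \emph{MDP}
if one of the players has a single move at every state. It is \emph{turn-based}
if at every state some player has a single move and a boolean variable records
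which one. States of two structures with the same variables are compared in
their disjoint union.

\head{Moves and predecessor operator.}
A \emph{mixed move} of player $i$ at $s$ is an element of
$\mathcal D_i(s)=\Dist(\Gamma_i(s))$, and a \emph{strategy} assigns a mixed move
to every finite sequence of states. We extend $\delta$ bilinearly to mixed moves
and put
\[
\E_s^{x,y}(k)=\sum_{u\in S}\delta(s,x,y)(u)\,k(u),\qquad
\Pre_1(k)(s)=\max_{x\in\mathcal D_1(s)}\ \min_{y\in\mathcal D_2(s)}\E_s^{x,y}(k).
\]

\head{Game metrics.}
A \emph{directed metric} is a function $d:S^2\to[0,1]$ that vanishes on the
diagonal and satisfies the triangle inequality. Its \emph{kernel} is the
preorder $\{(s,t):d(s,t)=0\}$. Let $C(d)$ be the set of valuations $k$ with
$k(u)-k(v)\le d(u,v)$ for all $u,v$, and let
\[
H(d)(s,t)=p(s,t)\sqcup\max_{k\in C(d)}\bigl(\Pre_1(k)(s)-\Pre_1(k)(t)\bigr).
\]
For a transformer $F$, put $F_{\sym}(d)(s,t)=F(d)(s,t)\sqcup F(d)(t,s)$. The
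\emph{game simulation metric} $[\preceq_1]$ and the \emph{game bisimulation
metric} $[\simeq_g]$ are the least fixpoints of $H$ and $H_{\sym}$. Both are
directed metrics, and both are limits of Picard iteration from $p$. By
\cite{dAMRS08}, $[s\simeq_g t]$ is the supremum of $|\varphi(s)-\varphi(t)|$ over
the formulas $\varphi$ of the quantitative $\mu$-calculus \cite{dAM04}, and
$[s\preceq_1t]$ is the supremum of $\varphi(s)-\varphi(t)$ over its positive
player~1 formulas.

\head{Trans-shipping distance.}
A \emph{coupling} of $\nu,\nu'\in\Dist(S)$ is a distribution on $S^2$ with
marginals $\nu$ and $\nu'$. For any $d:S^2\to[0,1]$, let $K_d(\nu,\nu')$ be the
minimum of $\sum_{u,v}\lambda(u,v)d(u,v)$ over such couplings $\lambda$. If $d$
is a directed metric, LP duality gives \cite{vBW01,CdAMR10}
\begin{equation}\label{eq:kant}
K_d(\nu,\nu')=\max_{k\in C(d)}\sum_{u\in S}\bigl(\nu(u)-\nu'(u)\bigr)k(u).
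\end{equation}
In that case $K_d$ is jointly convex and satisfies the triangle inequality.

\head{Environments and composition.}
An \emph{environment} $E$ is a game structure, with its own variables, whose
transitions also produce a bit: $\delta_E(e,a',b')\in\Dist(S_E\times\{0,1\})$.
The bit says whether the component runs or is idle in this round. The
\emph{composition} $G\comp E$ is the game structure with states $S\times S_E$ and
with the variables of both parts. At $(s,e)$, each player picks a move of $G$ at
$s$ and a move of $E$ at $e$. Under $(a,a')$ and $(b,b')$, a pair $(f,i)$ is drawn
from $\delta_E(e,a',b')$. If $i=0$, the next state is $(s,f)$. If $i=1$, it is
$(u,f)$, with $u$ drawn independently from $\delta(s,a,b)$.

If the bit is always $1$, this is the usual synchronous product $G\,\|\,E$. Idle
rounds model scheduling and interleaving. We call $E$ \emph{transparent} if
distinct states of $E$ have $p$-distance $1$. Any environment becomes transparent
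when we add one boolean variable for each state, and doing so can only increase
the game metrics of $G\comp E$.

\section{Uniform Metrics}

We begin with the example from the introduction.

\begin{example}\label{ex:vote}
Let $u$ and $v$ be absorbing states, and let the only variable $q$ be $1$ at $u$
and $0$ elsewhere. At $t$, each player has one move, and the successor is $u$ or
$v$ with equal probability. At $s$, the players choose $a,b\in\{u,v\}$, and the
successor is $a$ or $b$ with equal probability. For every valuation $k$,
\[
\Pre_1(k)(s)=\tfrac12\max\{k(u),k(v)\}+\tfrac12\min\{k(u),k(v)\}=\Pre_1(k)(t),
\]
so $[s\simeq_g t]=0$. Moreover, every mixed move of player~1 at $s$ has a reply
that makes the outcome uniform. So $t$ also simulates $s$ in the sense of
probabilistic alternating simulation.

Let $E$ be synchronous, with an initial state $e$ at which player~1 chooses
between two absorbing states $e_u$ and $e_v$. Let the target be
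$\{(u,e_u),(v,e_v)\}$. From $(t,e)$ it is reached with probability $1/2$. From
$(s,e)$, player~1 draws $a$ uniformly, votes for $a$, and moves to $e_a$. He
reaches the target with probability $3/4$ whatever player~2 does. Hence, for
transparent $E$, we have $[(s,e)\preceq_1(t,e)]\ge1/4$.
\end{example}

The environment lets a player correlate his move with a choice that his
opponent cannot see. To be safe against this, a reply must be fixed
independently of the move that it answers.

A \emph{translation} from $s$ to $t$ is a pair of maps
$P:\Gamma_1(s)\to\mathcal D_1(t)$ and $Q:\Gamma_2(t)\to\mathcal D_2(s)$, which we
extend linearly to mixed moves. For $d:S^2\to[0,1]$, define
\begin{align}
T_d(s,t)&=\min_{(P,Q)}\ \max_{a\in\Gamma_1(s),\,b\in\Gamma_2(t)}
K_d\bigl(\delta(s,a,Qb),\,\delta(t,Pa,b)\bigr),\label{eq:T}\\
U(d)(s,t)&=p(s,t)\sqcup T_d(s,t).\notag
\end{align}
The maximum in \eqref{eq:T} is the \emph{cost} of $(P,Q)$. The \emph{uniform
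simulation metric} $[\usim]$ and the \emph{uniform bisimulation metric} $[\ubis]$
are the least fixpoints of $U$ and $U_{\sym}$ on $[0,1]^{S\times S}$, and $\usim$
and $\ubis$ denote their kernels.

Both transformers are monotone and nonexpansive in the maximum norm. So each
least fixpoint is the limit of Picard iteration from $p$, and it lies below every
$d$ with $U(d)\le d$, respectively $U_{\sym}(d)\le d$. Exchanging the two players
turns a translation from $s$ to $t$ into one from $t$ to $s$. Hence the uniform
metrics are reciprocal in the players, as the game metrics are.

\begin{lemma}\label{lem:basic}
The uniform metrics are directed metrics, and $[\ubis]$ is symmetric. We have
$[\preceq_1]\le[\usim]$ and $[\simeq_g]\le[\ubis]$, with equality on turn-based
games and MDPs.
\end{lemma}

\begin{proof}
By Picard iteration, it suffices to show three facts for every directed metric
$d$: that $U(d)$ is a directed metric, that $H(d)\le U(d)$, and that $H(d)=U(d)$
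on turn-based games and MDPs. By convexity of $K_d$, a translation of cost $c$
satisfies
\begin{equation}\label{eq:mixed}
K_d\bigl(\delta(s,x,Qy),\delta(t,Px,y)\bigr)\le c
\qquad\text{for all }x\in\mathcal D_1(s),\ y\in\mathcal D_2(t).
\end{equation}

The identity translation has cost $0$. Let $(P,Q)$ go from $s$ to $t$, and let
$(P',Q')$ go from $t$ to $r$. Apply \eqref{eq:mixed} to consecutive members of
the triple
\[
\delta(s,a,Q(Q'b)),\qquad\delta(t,Pa,Q'b),\qquad\delta(r,P'(Pa),b).
\]
This shows that the composite translation costs at most the sum of the two
costs. So $T_d$ and $U(d)$ are directed metrics.

Let $k\in C(d)$. For the valuation $k$, let $x$ be optimal for player~1 at $s$,
and let $y$ be optimal for player~2 at $t$. For a translation of least cost,
\eqref{eq:kant} and \eqref{eq:mixed} give
\[
\Pre_1(k)(s)-\Pre_1(k)(t)\le\E_s^{x,Qy}(k)-\E_t^{Px,y}(k)\le T_d(s,t).
\]

Finally, suppose that player~2 has a single move at both $s$ and $t$. Then
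\[
\max_{k\in C(d)}\bigl(\Pre_1(k)(s)-\Pre_1(k)(t)\bigr)
=\max_a\ \max_{k\in C(d)}\ \min_{x\in\mathcal D_1(t)}\bigl(\E_s^a(k)-\E_t^x(k)\bigr).
\]
As in \cite{CdAMR10}, the minimax theorem turns the right-hand side into
$\max_a\min_xK_d(\delta(s,a),\delta(t,x))$, which is $T_d(s,t)$. The case in
which player~1 has a single move at both states is symmetric. All remaining
pairs of a turn-based game have $p(s,t)=1$.
\end{proof}

\head{Kernels.}
A translation from $s$ to $t$ is \emph{exact modulo} a relation $R$ if, for all
$a$ and $b$, some coupling of $\delta(s,a,Qb)$ and $\delta(t,Pa,b)$ is supported
on $R$. A \emph{uniform simulation} is a relation $R\subseteq{\equiv}$ in which
every pair has a translation that is exact modulo $R$. A \emph{uniform
bisimulation} is a symmetric uniform simulation. Let $d_R$ be $0$ on $R$ and $1$
elsewhere.

\begin{lemma}\label{lem:coind}
The relation $\usim$ is the largest uniform simulation, and $\ubis$ is the
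largest uniform bisimulation.
\end{lemma}

\begin{proof}
We have $T_d(s,t)=0$ iff some translation from $s$ to $t$ is exact modulo the
zero set of $d$. So both kernels are uniform simulations. Conversely, a uniform
simulation $R$ satisfies $U(d_R)\le d_R$, and it satisfies
$U_{\sym}(d_R)\le d_R$ if it is symmetric.
\end{proof}

\begin{example}\label{ex:pennies}
In Example~\ref{ex:vote}, a translation from $s$ to $t$ is given by the
probability $y$ with which player~2 votes for $u$. Its cost is
$\max\{y/2,(1-y)/2\}$, so $[s\usim t]=1/4$. In contrast, let $s'$ be matching
pennies: the successor is $u$ if the two votes agree, and $v$ otherwise. Either
player can force a uniform outcome by voting uniformly. This gives exact
translations in both directions, so $s'\ubis t$.
\end{example}

\head{Bounds for Borel payoffs.}
Since the uniform metrics dominate the game metrics, they inherit the bounds of
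\cite{CdAMR10} for discounted and average payoffs. Translations also give a
direct bound for arbitrary payoffs. Let $c$ be the least positive value of $p$,
or $1$ if there is none. For boolean variables, $c=1$.

\begin{theorem}\label{thm:borel}
For all states $s,t$ and every Borel function $f$ from infinite sequences of
observations to $[0,1]$, we have
\[
\sup_{\pi_1}\inf_{\pi_2}\E_s^{\pi_1,\pi_2}(f)\ \le\
\inf_{\pi_2}\sup_{\pi_1}\E_t^{\pi_1,\pi_2}(f)+[s\usim t]/c,
\]
where $\pi_i$ ranges over the strategies of player $i$.
\end{theorem}

\begin{proof}
Let $d=[\usim]$. For every pair of states, fix a translation of least cost and
optimal couplings $\lambda_{ab}$ for it. Given $\pi_1$ and $\pi_2$, define a
process $(X_j,Y_j)$ that starts at $(s,t)$. In round $j$, draw $a$ from
$\pi_1(X_0\cdots X_j)$ and, independently, $b$ from $\pi_2(Y_0\cdots Y_j)$. Then
draw $(X_{j+1},Y_{j+1})$ from the coupling $\lambda_{ab}$ of the pair
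$(X_j,Y_j)$.

Given the joint history, $X_{j+1}$ has law
$\delta(X_j,\pi_1(X_0\cdots X_j),Q\pi_2(Y_0\cdots Y_j))$, where $Q$ belongs to
$(X_j,Y_j)$. This law is linear in the last argument. So $X$ is distributed as
the play from $s$ under $\pi_1$ and the strategy
\[
\pi_2'(X_0\cdots X_j)=\E\bigl[\,Q\pi_2(Y_0\cdots Y_j)\mid X_0\cdots X_j\,\bigr].
\]
Symmetrically, $Y$ is distributed as the play from $t$ under some $\pi_1'$ and
$\pi_2$. Since $T_d\le d$, the process $d(X_j,Y_j)$ is a nonnegative
supermartingale, and it is at least $c$ whenever $X_j\not\equiv Y_j$. By the
maximal inequality, the two sequences of observations differ with probability at
most $d(s,t)/c$. Therefore
$\E_s^{\pi_1,\pi_2'}(f)\le\E_t^{\pi_1',\pi_2}(f)+d(s,t)/c$. As $\pi_1$ and
$\pi_2$ were arbitrary, the claim follows.
\end{proof}

By determinacy \cite{Mar98}, the two minimax expressions in
Theorem~\ref{thm:borel} are the values of $f$ at $s$ and at $t$.

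\section{Full Abstraction}

This section proves that the uniform metrics are the contextual distances. We
first treat the metrics, and then show that much weaker contexts suffice for the
kernels.

\subsection{Full abstraction for the metrics}

\begin{theorem}[Full abstraction]\label{thm:full}
For all game structures $G$ and states $s,t$, the following hold.
\begin{enumerate}
\item For every environment $E$ and state $e$ of $E$, in $G\comp E$ we have
\[
[(s,e)\usim(t,e)]\le[s\usim t],\qquad[(s,e)\ubis(t,e)]\le[s\ubis t].
\]
\item With $E$ ranging over all environments and $e$ over their states,
\[
[s\usim t]=\sup_{E,e}\,[(s,e)\preceq_1(t,e)],\qquad
[s\ubis t]=\sup_{E,e}\,[(s,e)\simeq_g(t,e)].
\]
\end{enumerate}
\end{theorem}

The proof uses three lemmas. In the first two, we fix $s$ and $t$, and put
$A=\Gamma_1(s)$ and $B=\Gamma_2(t)$. The indices $a,b,x,y$ range over $A$, $B$,
$\Gamma_1(t)$, $\Gamma_2(s)$, respectively. For real arrays $f(a,b,y)$ and
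$f'(a,b,x)$, let
\[
\gap(f,f')=\sum_b\min_y\sum_af(a,b,y)-\sum_a\max_x\sum_bf'(a,b,x).
\]
The first lemma gives a certificate that every translation is expensive.

\begin{lemma}\label{lem:dual}
For every directed metric $d$ there are $\mu\in\Dist(A\times B)$ and valuations
$k_{ab}\in C(d)$ such that the arrays
\[
f(a,b,y)=\mu_{ab}\,\E_s^{a,y}(k_{ab}),\qquad
f'(a,b,x)=\mu_{ab}\,\E_t^{x,b}(k_{ab})
\]
satisfy $\gap(f,f')=T_d(s,t)$.
\end{lemma}

\begin{proof}
Let $Z$ be the set of families $z=(\mu_{ab}k_{ab})_{a,b}$ with
$\mu\in\Dist(A\times B)$ and $k_{ab}\in C(d)$. It is the convex hull of the
families that have one member in $C(d)$ and all other members zero, so it is a
polytope. The function
\[
\Phi(P,Q;z)=\sum_{a,b}\bigl(\E_s^{a,Qb}(z_{ab})-\E_t^{Pa,b}(z_{ab})\bigr)
\]
is affine in $(P,Q)$ and linear in $z$. By \eqref{eq:kant}, its maximum over $Z$
is the cost of $(P,Q)$. The minimax theorem gives $z\in Z$ with
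$\min_{P,Q}\Phi(P,Q;z)=T_d(s,t)$. In this minimum, each $Qb$ and each $Pa$ is
chosen separately and can be taken pure. So the minimum equals $\gap(f,f')$.
\end{proof}

The sums in $\gap(f,f')$ treat $a$ and $b$ as random, whereas in a game the
players choose them. The second lemma shows that side payments remove the
advantage of choosing.

\begin{lemma}\label{lem:pay}
If all entries of $f$ and $f'$ have absolute value at most $w$, then there are
reals $\sigma_{ab}$ with $|\sigma_{ab}|\le4w$ such that
\[
\min_{b,y}\frac1{|A|}\sum_a\bigl(f(a,b,y)+\sigma_{ab}\bigr)
-\max_{a,x}\frac1{|B|}\sum_b\bigl(f'(a,b,x)+\sigma_{ab}\bigr)
=\frac{\gap(f,f')}{|A||B|}.
\]
\end{lemma}

\begin{proof}
Let $\xi_b=\min_y\frac1{|A|}\sum_af(a,b,y)$ and
$\zeta_a=\max_x\frac1{|B|}\sum_bf'(a,b,x)$, and let $\bar\xi$ and $\bar\zeta$ be
their averages. Put $\sigma_{ab}=(\bar\xi-\xi_b)+(\bar\zeta-\zeta_a)$. The average
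of $\sigma_{ab}$ over $a$ is $\bar\xi-\xi_b$, and its average over $b$ is
$\bar\zeta-\zeta_a$. So the left-hand side is $\bar\xi-\bar\zeta$, which equals
the right-hand side.
\end{proof}

For the third lemma, fix one of the two game metrics. For a transparent
environment $E$ and a state $e$ of $E$, let $d_e(u,v)$ be the distance from
$(u,e)$ to $(v,e)$ in $G\comp E$. Then $d_e$ is a directed metric on $S$ with
$d_e\ge p$, and it is symmetric in the case of bisimulation.

\begin{lemma}\label{lem:slices}
For transparent environments, the following hold.
\begin{enumerate}
\item If $\hat k(\cdot,e')\in C(d_{e'})$ for all $e'\in S_E$, then
$\Pre_1(\hat k)(u,e)-\Pre_1(\hat k)(v,e)\le d_e(u,v)$.
\item Adding states to $E$, without changing the moves and transitions at old
states, does not change $d_e$ at any old state $e$.
\item Suppose that all transitions from $e$ are idle, that player~2 has one move
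at $e$, and that some move of player~1 leads surely to $e'$. Then
$d_{e'}\le d_e$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the game metric, and in each of its Picard iterates from $p$, states with
different environment parts are at distance $1$. So the Lipschitz condition on
$\hat k$ is imposed separately on each slice $\hat k(\cdot,e')$. Now (1) follows
from the fixpoint equation. The slice at $e$ of an iterate depends only on the
slices of the previous iterate at the successors of $e$, which gives (2).

For (3), fix $v$. Let $\hat k(\cdot,e')=d_{e'}(\cdot,v)$, which is in
$C(d_{e'})$, and let $\hat k$ be zero on the other slices. Then
$\Pre_1(\hat k)(u,e)=d_{e'}(u,v)$ for all $u$, and (1) gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:full}]
(1) Let $d$ be either uniform metric of $G$, so that $U(d)\le d$. Define
$D((u,e),(v,e'))$ to be $d(u,v)$ if $e=e'$, and $1$ otherwise. This function is
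symmetric if $d$ is. So it suffices to show $U(D)\le D$ in $G\comp E$, and only
pairs $((u,e),(v,e))$ need to be checked. Their $p$-distance is
$p(u,v)\le d(u,v)$.

Take a translation $(P,Q)$ from $u$ to $v$ of cost at most $d(u,v)$. Lift it to
$G\comp E$ by copying the moves of $E$ unchanged. For moves $(a,a')$ and
$(b,b')$, couple the two successors by drawing the same pair $(e',i)$ from
$\delta_E(e,a',b')$. If $i=0$, the components stay at $(u,v)$. If $i=1$, draw
them from an optimal coupling of $\delta(u,a,Qb)$ and $\delta(v,Pa,b)$. In both
cases the expected value of $D$ is at most $d(u,v)$, as required.

\smallskip
(2) The suprema are at most the uniform distances by (1) and
Lemma~\ref{lem:basic}. For the converse, let $\Delta=\sup d_e$, over all
transparent environments and their states. Then $\Delta\ge p$, and $\Delta$ is
symmetric in the case of bisimulation. So it suffices to prove
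$T_\Delta(s,t)\le\Delta(s,t)$ for all $s,t$. Fix $s$, $t$ and
$\varepsilon\in(0,1)$. All environments below are made transparent, and
Lemma~\ref{lem:slices}(2) allows us to extend them.

\emph{One state for all pairs.} For each pair $(u,v)$, choose an environment and
a state $e$ with $d_e(u,v)\ge\Delta(u,v)-\varepsilon$. Form their disjoint union.
Add a state $h$ from which player~1 moves, in an idle round, to any one of the
chosen states. By Lemma~\ref{lem:slices}(3), the directed metric $d=d_h$
satisfies $d\ge\Delta-\varepsilon$. Hence $\theta=T_d(s,t)$ satisfies
$\theta\ge T_\Delta(s,t)-\varepsilon$. Take $\mu$ and $k_{ab}$ from
Lemma~\ref{lem:dual} for this $d$.

\emph{Rejection sampling.} Let $w=\varepsilon/16$. Add a state $g$ with move sets
$A$ and $B$, and states $h_{ab}$ and $g_{ab}$ for all $(a,b)\in A\times B$. Under
the moves $(a,b)$ at $g$:
\begin{itemize}
\item with probability $w\mu_{ab}$, the component runs and the environment goes
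to $h_{ab}$;
\item otherwise, the component is idle and the environment goes to $g_{ab}$.
\end{itemize}
From $h_{ab}$ the only transition is an idle one to $h$, and from $g_{ab}$ the
only transition is an idle one to $g$. By Lemma~\ref{lem:slices}(3), we have
$C(d)\subseteq C(d_{h_{ab}})$ and $C(d_g)\subseteq C(d_{g_{ab}})$.

We claim that $\gamma=d_g(s,t)$ is at least $\theta-\varepsilon$. Suppose not.
Then $\gamma<1-\varepsilon$, so the function
\[
\ell(u)=\varepsilon/2+\min\{d_g(u,t),\gamma\}
\]
takes values in $[\varepsilon/2,1-\varepsilon/2]$. It lies in $C(d_g)$, and
$\ell(s)-\ell(t)=\gamma$. Put
\[
f(a,b,y)=w\mu_{ab}\bigl(\E_s^{a,y}(k_{ab})-\ell(s)\bigr),\qquad
f'(a,b,x)=w\mu_{ab}\bigl(\E_t^{x,b}(k_{ab})-\ell(t)\bigr).
\]
These entries are bounded by $w$, and $\gap(f,f')=w(\theta-\gamma)>0$. Take
$\sigma_{ab}$ from Lemma~\ref{lem:pay} and define
\[
\hat k(\cdot,h_{ab})=k_{ab},\qquad
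\hat k(\cdot,g_{ab})=\ell+\frac{\sigma_{ab}}{1-w\mu_{ab}},
\]
with $\hat k=0$ on all other slices. The constant added to $\ell$ has absolute
value at most $8w=\varepsilon/2$. So $\hat k$ is a valuation, and it satisfies
the hypothesis of Lemma~\ref{lem:slices}(1).

At a state $(u,g)$, under moves $(i,a)$ and $(j,b)$, the expectation of $\hat k$
is
\[
\ell(u)+w\mu_{ab}\bigl(\E_u^{i,j}(k_{ab})-\ell(u)\bigr)+\sigma_{ab}.
\]
At $(s,g)$, let player~1 play $(a,a)$ with $a$ uniform in $A$. This guarantees
him $\ell(s)$ plus the minimum in Lemma~\ref{lem:pay}. At $(t,g)$, let player~2
play $(b,b)$ with $b$ uniform in $B$. This holds player~1 to $\ell(t)$ plus the
maximum in that lemma. Therefore
\[
\Pre_1(\hat k)(s,g)-\Pre_1(\hat k)(t,g)\ \ge\
\gamma+\frac{w(\theta-\gamma)}{|A||B|}\ >\ d_g(s,t),
\]
which contradicts Lemma~\ref{lem:slices}(1) and proves the claim.

We conclude that
$\Delta(s,t)\ge\gamma\ge\theta-\varepsilon\ge T_\Delta(s,t)-2\varepsilon$. Letting
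$\varepsilon\to0$ completes the proof.
\end{proof}

\begin{corollary}\label{cor:least}
Any assignment of distances to game structures that dominates a game metric, and
does not increase under composition with environments, dominates the
corresponding uniform metric. Moreover, in a synchronous product,
\[
[(s_1,s_2)\usim(t_1,t_2)]\le[s_1\usim t_1]+[s_2\usim t_2],
\]
and likewise for $[\ubis]$.
\end{corollary}

\begin{proof}
The first claim follows from Theorem~\ref{thm:full}(2). For the second, apply
Theorem~\ref{thm:full}(1) to each factor in turn and use the triangle inequality.
\end{proof}

\subsection{Full abstraction for the kernels}

Idle rounds and the full $\mu$-calculus were used to obtain the exact distances.
For the kernels, either one can be dropped.

The \emph{announcement environment} $\mathsf A$ is transparent and synchronous,
with states $\mathcal M\times\mathcal M$. At every state each player chooses an
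element of $\mathcal M$, and the next state is the chosen pair.

A \emph{test} consists of a transparent environment $E$, a state $e$, and a
target $W\subseteq S\times S_E$ such that $(u,e')\in W$ and $u\equiv v$ imply
$(v,e')\in W$. Its \emph{outcome} is the valuation that maps $u$ to the value,
for player~1, of reaching $W$ from $(u,e)$ in $G\comp E$. We use the standard
fact that the reachability value is the least fixpoint of
$k\mapsto\mathbf 1_W\sqcup\Pre_1(k)$ \cite{dAM04}.

\begin{lemma}\label{lem:announce}
Let $d$ be a directed metric, let $s,t\in S$, and put $A=\Gamma_1(s)$ and
$B=\Gamma_2(t)$. There are valuations $k'_{ab}\in C(d)$ with the following
property. Let $V(u)$ be the value of the matrix game with rows
$(i,a)\in\Gamma_1(u)\times A$, columns $(j,b)\in\Gamma_2(u)\times B$, and entries
$\E_u^{i,j}(k'_{ab})$. Then
\[
V(s)-V(t)\ge\frac{T_d(s,t)}{10\,|A||B|}.
\]
\end{lemma}

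\begin{proof}
Take $\mu,k_{ab},f,f'$ from Lemma~\ref{lem:dual}, and apply Lemma~\ref{lem:pay}
to $f/10$ and $f'/10$. Then
$k'_{ab}=\frac12+\frac1{10}\mu_{ab}k_{ab}+\sigma_{ab}$ takes values in $[0,1]$
and lies in $C(d)$. Let player~1 play $(a,a)$ uniformly at $s$, and let player~2
play $(b,b)$ uniformly at $t$. The bound is then that of Lemma~\ref{lem:pay}.
\end{proof}

\begin{theorem}\label{thm:kernels}
For all game structures $G$, states $s,t$, and states $e$ of $\mathsf A$, the
following are equivalent:
\begin{enumerate}
\item[(a)] $s\usim t$;
\item[(b)] $[(s,e)\preceq_1(t,e)]=0$ in $G\,\|\,\mathsf A$;
\item[(c)] $f(s)\le f(t)$ for the outcome $f$ of every test.
\end{enumerate}
Likewise, $s\ubis t$ iff $[(s,e)\simeq_g(t,e)]=0$ in $G\,\|\,\mathsf A$.
\end{theorem}

\begin{proof}
Theorem~\ref{thm:full} gives (a)$\Rightarrow$(b) and its counterpart for
bisimulation. Together with Theorem~\ref{thm:borel} and the determinacy of
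reachability games, it also gives (a)$\Rightarrow$(c).

(b)$\Rightarrow$(a). All states of $\mathsf A$ have the same transitions, so
$d=d_e$ does not depend on $e$. Let $(s,t)$ be any pair in the kernel of $d$, and
take $k'_{ab}$ from Lemma~\ref{lem:announce}. Choose surjections
$\rho_1:\mathcal M\to A$ and $\rho_2:\mathcal M\to B$, and let the slice of
$\hat k$ at $(m_1,m_2)$ be $k'_{\rho_1(m_1)\rho_2(m_2)}$. Duplicating rows and
columns does not change the value of a matrix game, so
$\Pre_1(\hat k)(u,e)=V(u)$. Lemma~\ref{lem:slices}(1) gives $V(s)\le V(t)$, and
hence $T_d(s,t)=0$. As $d\ge p$, the kernel of $d$ is a uniform simulation, and
Lemma~\ref{lem:coind} applies. For the bisimulation metric the same argument
works, and the kernel is symmetric.

(c)$\Rightarrow$(a). Let $\mathcal F$ be the set of outcomes of tests. Let $R$ be
the preorder of all pairs $(u,v)$ with $f(u)\le f(v)$ for every $f\in\mathcal F$.
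We show that $R$ is a uniform simulation.

An environment that idles forever shows that $\mathcal F$ contains the indicator
of every union of $\equiv$-classes. So $R\subseteq{\equiv}$, and $\mathcal F$
contains the constants $0$ and $1$. Given two tests, add a fresh initial state
outside the target, at which player~1, player~2, or a biased coin selects one of
them in an idle round. This shows that $\mathcal F$ is closed under maxima,
minima and convex combinations.

Let $\mathcal F'=\{c+\beta f:c\in\R,\ \beta\ge0,\ f\in\mathcal F\}$. For each
$k\in\mathcal F'$ and all sufficiently small $\eta>0$, the function
$\frac12+\eta k$ is a convex combination of an outcome and a constant in $[0,1]$,
so it lies in $\mathcal F$. One $\eta$ serves for any finite subset of
$\mathcal F'$. Consequently, $\mathcal F'$ is closed under maxima and minima.

The usual lattice argument now shows $C(d_R)\subseteq\mathcal F'$. Let
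$k\in C(d_R)$. For all $u,v$, some $f_{uv}\in\mathcal F'$ agrees with $k$ at $u$
and at $v$. Indeed, if $k(u)=k(v)$, take a constant. If, say, $k(u)>k(v)$, then
$(u,v)\notin R$, so some outcome is larger at $u$ than at $v$, and we rescale and
shift it. Then $k=\max_u\min_vf_{uv}$, which lies in $\mathcal F'$.

Finally, let $(s,t)\in R$, and take $k'_{ab}\in C(d_R)$ from
Lemma~\ref{lem:announce}. For a common $\eta>0$, choose tests with outcomes
$\frac12+\eta k'_{ab}$. Add a fresh initial state outside the target, with move
sets $A$ and $B$, at which the component runs and the moves $(a,b)$ start the
corresponding test. The new test has outcome $\frac12+\eta V$. Since
$(s,t)\in R$, we get $V(s)\le V(t)$, and hence $T_{d_R}(s,t)=0$.
\end{proof}

\section{Algorithms for Concurrent Games}

We now assume that the numbers in $G$ are rationals written in binary, and that
$\delta$ is given as a table. Let $n=|S|$, and let $m$ be the largest number of
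moves of a player at a state.

\subsection{Algorithms for the metrics}

The number $T_d(s,t)$ is the optimum of the following LP. Its variables are $z$
and the nonnegative numbers $P(a,x)$, $Q(b,y)$ and $\lambda_{ab}(u,v)$, with
$a,b,x,y$ ranging as before:
\begin{equation}\label{eq:lp}
\begin{aligned}
\text{minimize }z\text{ subject to}\quad
&\textstyle\sum_xP(a,x)=1,\quad\sum_yQ(b,y)=1&&\text{for all }a,b,\\
&\textstyle\sum_v\lambda_{ab}(u,v)=\sum_yQ(b,y)\,\delta(s,a,y)(u)&&\text{for all }a,b,u,\\
&\textstyle\sum_u\lambda_{ab}(u,v)=\sum_xP(a,x)\,\delta(t,x,b)(v)&&\text{for all }a,b,v,\\
&\textstyle\sum_{u,v}\lambda_{ab}(u,v)\,d(u,v)\le z&&\text{for all }a,b.
\end{aligned}
\end{equation}
The constraints are linear because $P$ and $Q$ are never multiplied together.
There are $O(m^2n^2)$ variables, so $U(d)$ is computable in polynomial time for
rational $d$.

For $\alpha\in[0,1)$, let $U^\alpha(d)=p\sqcup\alpha T_d$. The \emph{discounted
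uniform metrics} are the fixpoints of the $\alpha$-contractions $U^\alpha$ and
$U^\alpha_{\sym}$. They also have a contextual meaning. Let $G^\alpha$ be the
structure that in each step halts, with probability $1-\alpha$, in a new
absorbing state $\bot$ marked by a fresh boolean variable. By \eqref{eq:kant},
mixing both arguments of $K_d$ with $\bot$ in this way multiplies its value by
$\alpha$. So the Picard iterates of $U$ in $G^\alpha$ agree on $S$ with those of
$U^\alpha$ in $G$, and likewise in the symmetric case. By Theorem~\ref{thm:full},
the discounted metrics of $G$ are thus the contextual distances of $G^\alpha$.

We use the following result of OpenAI \cite{Ope26}, as presented by Fearnley
\cite[Theorem~4.1]{Fea26}. Given rationals $\alpha<1$ and $\eta>0$, and oracle
access to a map $F:[0,1]^N\to[0,1]^N$ that is an $\alpha$-contraction in the
maximum norm, one can find $x$ with $\|F(x)-x\|_\infty\le\eta$. The time and the
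number of queries are polynomial in $N$ and in the bit lengths of $\alpha$ and
$\eta$. No other result of this paper depends on it than part~(1) below.

\begin{theorem}\label{thm:metric}
For concurrent game structures and either uniform metric, the following hold.
\begin{enumerate}
\item Given $\alpha$ and $\varepsilon$ in binary, the $\alpha$-discounted metric
can be approximated within $\varepsilon$ in polynomial time.
\item Given $s$, $t$ and a rational $r$, deciding whether the undiscounted
distance from $s$ to $t$ is at most $r$ is in $\exists\R\cap\forall\R$, and hence
in PSPACE.
\end{enumerate}
\end{theorem}

\begin{proof}
We treat simulation. For bisimulation, use the symmetrized transformers.

(1) Apply the cited result to $U^\alpha$ with $\eta=(1-\alpha)\varepsilon$,
answering the queries by \eqref{eq:lp}. The output is within
$\eta/(1-\alpha)=\varepsilon$ of the fixpoint.

(2) We have $[s\usim t]\le r$ iff some $d\in[0,1]^{S\times S}$ satisfies
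$U(d)\le d$ and $d(s,t)\le r$. By \eqref{eq:lp}, this is an existential sentence
over the reals of polynomial size.

For the complement, let $d_\alpha$ be the fixpoint of $U^\alpha$. By
monotonicity, $d_\alpha$ increases with $\alpha$ and stays below $[\usim]$. By
continuity, its limit as $\alpha\to1$ is a fixpoint of $U$, so the limit is
$[\usim]$. Also, $d\le U^\alpha(d)$ implies $d\le d_\alpha$, by iterating
$U^\alpha$. Therefore $[s\usim t]>r$ iff there are $\alpha\in[0,1)$ and $d$ with
$d\le U^\alpha(d)$ and $d(s,t)>r$. A lower bound on $T_d(u,v)$ is witnessed by a
feasible solution of the dual of \eqref{eq:lp}, whose coefficients are affine in
$d$. So this is again an existential sentence of polynomial size. The PSPACE
bound follows from \cite{Can88}.
\end{proof}

Part (2) matches the bound of Asadi and Chatterjee \cite{AC26} for the values of
concurrent reachability games, and those values are a special case. To see this,
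use the reduction of \cite{CdAMR10}. Let the only variable be the indicator of
the target, and add an absorbing state $t$ outside the target, with one move for
each player. Then $T_d(s,t)=\Pre_1(d(\cdot,t))(s)$, so $[s\usim t]$ is the
reachability value at $s$.

\subsection{Algorithms for the kernels}

By Lemma~\ref{lem:coind}, the relation $\usim$ is obtained by starting from
$R={\equiv}$ and repeatedly deleting the pairs that have no translation exact
modulo $R$. Each check asks whether \eqref{eq:lp} has optimum $0$ for $d=d_R$.

For bisimulation, the couplings can be eliminated. Given a partition
$\mathcal Q$ of $S$, the \emph{form} of a state $u$ is the family of matrices
$M=(M_X)_{X\in\mathcal Q}$ with $M_X(a,b)=\sum_{v\in X}\delta(u,a,b)(v)$. Two
distributions have a coupling supported on an equivalence relation iff they give
the same mass to each class. So an exact translation from a form $M$ to a form
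$N$ is a pair of row-stochastic matrices with
\begin{equation}\label{eq:form}
M_XQ\tr=PN_X\qquad\text{for all }X\in\mathcal Q.
\end{equation}
We write $(P,Q):M\to N$. If also $(P',Q'):N\to N'$, then
$(PP',Q'Q):M\to N'$. Hence having exact translations in both directions is an
equivalence relation on forms. We start from the classes of $\equiv$ and split
each class according to this relation until nothing changes. The final partition
is a uniform bisimulation. By induction, no step separates two states related by
$\ubis$, so the final partition is $\ubis$.

\head{Complexity.}
For simulation there are at most $n^2$ rounds, and for bisimulation at most $n$.
Each round solves $O(n^2)$ LPs.

\begin{theorem}\label{thm:poly}
For concurrent game structures, both uniform kernels are computable in
polynomial time. More precisely:
\begin{enumerate}
\item $\usim$ is computed by $O(n^4)$ LPs with $O(m^2n^2)$ variables each;
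\item $\ubis$ is computed by $O(n^3)$ feasibility LPs, each with at most $2m^2$
nonnegative variables and $m^2n+2m$ equations.
\end{enumerate}
\end{theorem}

For constant $m$, part (2) takes $O(n^4)$ arithmetic operations. This is the
bound that \cite{CdAMR10} gives for turn-based games.

\subsection{Minimal games}

Passing to the quotient by $\ubis$ removes redundant states. We now show that
redundant moves can also be removed optimally. The moves of the reduced game
will be mixed moves of the original one. Call a form $M$ \emph{rigid} if $(I,I)$
is the only exact translation $M\to M$. In matrix equations we omit the index
$X$.

\begin{lemma}\label{lem:core}
Given a form $M$, one can compute in polynomial time a rigid form $M^\circ$ that
has exact translations to and from $M$.
\end{lemma}

\begin{proof}
By \eqref{eq:form}, the exact translations $M\to M$ form a polytope $\mathcal E$.
It contains $(I,I)$ and is closed under composition. For each entry of the two
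matrices, find by LP a member of $\mathcal E$ that maximizes this entry. The
average $(P,Q)$ of these members lies in $\mathcal E$, and its support contains
the support of every member of $\mathcal E$. The powers $(P^j,Q^j)$ lie in
$\mathcal E$, and hence so does their Ces\`aro limit $(P^*,Q^*)$.

View $P$ as a Markov chain on the rows of $M$, with recurrent classes
$C_1,\dots,C_r$. Let $L(a,i)$ be the probability of absorption in $C_i$ from $a$,
and let row $i$ of $J$ be the stationary distribution of $C_i$. Then $L$ and $J$
are row-stochastic, $P^*=LJ$, and $JL=I$. In the same way, $Q^*=L'J'$ with
$J'L'=I$. These four matrices are found by solving linear systems. Define
\[
M^\circ=JM(J')\tr.
\]
Its entries are convex combinations of entries of $M$, so it is a form. Since
$(P^*,Q^*)\in\mathcal E$, we have $M(J')\tr(L')\tr=LJM$. Multiplying this equation
on the right by $(J')\tr$, or on the left by $J$, gives respectively
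\[
M(J')\tr=LM^\circ,\qquad M^\circ(L')\tr=JM.
\]
Thus $(L,J'):M\to M^\circ$ and $(J,L'):M^\circ\to M$.

To prove rigidity, let $(Y,Y'):M^\circ\to M^\circ$. By composition,
$(LYJ,\,L'Y'J')\in\mathcal E$, so the support of $LYJ$ is contained in that of
$P$. For $a\in C_i$, row $a$ of $P$ is supported on $C_i$, while row $a$ of $LYJ$
gives mass $Y(i,j)$ to $C_j$. Hence $Y=I$. The same argument gives $Y'=I$.
\end{proof}

\begin{lemma}\label{lem:rigid}
Let $M$ be rigid, and let $N$ have exact translations to and from $M$. Then $N$
has at least as many rows and as many columns as $M$, and $N_X=0$ implies
$M_X=0$. If the dimensions are equal, then $N$ is obtained from $M$ by permuting
rows and columns.
\end{lemma}

\begin{proof}
Let $(P,Q):M\to N$ and $(P',Q'):N\to M$. Rigidity gives $PP'=I$ and $Q'Q=I$, so
the bounds on the dimensions follow by comparing ranks. Also
$M_X=M_XQ\tr(Q')\tr=PN_X(Q')\tr$. If the dimensions are equal, then $P$ and $Q'$
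are stochastic matrices with stochastic inverses, so they are permutation
matrices.
\end{proof}

An \emph{isomorphism} of game structures with initial states consists of a
bijection of the states and, at each state, bijections of the two move sets, which
together preserve the initial state, the observations and the transitions.

\begin{theorem}[Minimal game]\label{thm:min}
Given a game structure $G$ and a state $s$, one can compute in polynomial time a
game structure $G^\circ$ and a state $s^\circ\ubis s$ with the following
property. Let $G'$ be any game structure with a state $s'\ubis s$.
\begin{enumerate}
\item There is an injection $\iota$ from the states of $G^\circ$ to those of $G'$
such that $u\ubis\iota(u)$ and $|\Gamma_i(u)|\le|\Gamma_i(\iota(u))|$ for all $u$
and $i\in\{1,2\}$.
\item If $G'$ has no more states than $G^\circ$, and no more moves summed over
states and players, then $(G',s')$ is isomorphic to $(G^\circ,s^\circ)$.
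\end{enumerate}
\end{theorem}

\begin{proof}
Compute the classes of $\ubis$ in $G$, and take them as new states, with their
common observations. For each class, apply Lemma~\ref{lem:core} to the form of
one member, and let the resulting rigid form define the moves and transitions of
the new state. In the disjoint union of $G$ and the new structure, group each
class of $G$ with the state that it defines. Any two states in a group have exact
translations in both directions, so this partition is a uniform bisimulation.
Let $s^\circ$ be the class of $s$, and let $G^\circ$ be the part reachable from
$s^\circ$. Then $s^\circ\ubis s$, and the states of $G^\circ$ are pairwise
inequivalent.

Now take forms with respect to $\ubis$ in the union of $G^\circ$ and $G'$. Each
class contains at most one state of $G^\circ$, so the forms of the states of
$G^\circ$ are still rigid. Suppose that $u\ubis u'$, with $u$ in $G^\circ$ and
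$u'$ in $G'$. By Lemma~\ref{lem:rigid}, each player has at least as many moves at
$u'$ as at $u$, and every successor of $u$ is equivalent to a successor of $u'$.
Starting from $s^\circ\ubis s'$, we find for every state $u$ of $G^\circ$ an
equivalent state $\iota(u)$ of $G'$. The map $\iota$ is injective because the
states of $G^\circ$ are inequivalent. This proves (1).

Under the hypothesis of (2), the map $\iota$ is a bijection, and all the
inequalities in (1) are equalities. The classes are then the pairs
$\{u,\iota(u)\}$, so $\iota(s^\circ)=s'$. By Lemma~\ref{lem:rigid}, the
transitions at $u$ and $\iota(u)$ agree up to a renaming of the moves.
\end{proof}

\begin{example}
The matching pennies state of Example~\ref{ex:pennies} is reduced to the coin
toss $t$, with one move for each player. The voting state of
Example~\ref{ex:vote} cannot be reduced. To see this, identify $u$ with $1$, $v$
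with $0$, and a mixed move with its mean. Then \eqref{eq:form} reads
$a-Pa=b-Qb$ for all $a,b\in\{0,1\}$. The common value is at most $0$ for $a=0$
and at least $0$ for $a=1$. So it is $0$, and $P=Q=I$.
\end{example}

\section{Conclusion: Applications and Open Problems}

The uniform metrics are the least metrics above the game metrics that survive
composition, and on concurrent games they admit algorithms based on linear
programming. Two uses follow directly.
\begin{itemize}
\item \emph{Compositional reduction.} Each factor of a synchronous product can be
replaced by its minimal game before the product is built. This preserves the
values of all $\mu$-calculus formulas and of all bounded Borel payoffs of the
observations. If factors are replaced by approximations, the distances add up, by
Corollary~\ref{cor:least}.
\item \emph{Protocol analysis.} A polynomial-time check decides whether a
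two-party interaction can stand in for an ideal one in every environment.
Matching pennies implements a fair coin in this sense. The random vote does not,
and $1/4$ is the largest advantage that player~1 can gain from it in any
environment.
\end{itemize}

\head{Open problems.}
Our polynomial approximation algorithm covers the discounted distances only; the
undiscounted case includes the approximation of concurrent reachability values.
If environments are required to be synchronous, the contextual distance is
bounded by the uniform distance and has the same kernel, but we have not
determined its exact value. It also remains to find the analogues of
Theorems~\ref{thm:full} and~\ref{thm:min} for more than two players and for
partial observation.

\end{document}
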